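\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bl}{\bm{\ell}}
\newcommand{\vol}{\langle\bm{\ell}\rangle}
\newcommand{\OP}{\mathcal{O}_{\mathbf{P}}}
\newcommand{\oP}{o_{\mathbf{P}}}
\newcommand{\Var}{\operatorname{Var}}
\renewcommand{\epsilon}{\varepsilon}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}

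\begin{document}

\title[Bootstrapping $U$-processes]{Bootstrapping $U$-processes: necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Gin\'e and Zinn, an empirical process can be bootstrapped if and only if it satisfies the central limit theorem. We determine how much of this statement remains true for $U$-processes. The equivalence holds for non-degenerate $U$-processes with a square integrable envelope. For degenerate $U$-processes it fails, even when the kernels are uniformly bounded. We show that (i) an exchangeable scheme that reweights a positive fraction of the sample is valid for all classes satisfying the central limit theorem if and only if its weights are bounded, which excludes Efron's bootstrap, the Bayesian bootstrap and Gaussian multipliers; (ii) a class can be bootstrapped by all exchangeable schemes if and only if it satisfies the multi-sample central limit theorem for arbitrarily unbalanced sample sizes; and (iii) from order three on, the bootstrap may converge while the $U$-process itself diverges. We also give a sharp multiplier inequality that uses only the size of the original $U$-process, and an asymptotically normal $M$-estimator for which Efron's bootstrap is inconsistent.
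\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Let $X_1,X_2,\ldots$ be i.i.d.\ with law $P$, and let $W=(W_1,\ldots,W_n)$ be random weights independent of the data. The bootstrap imitates the empirical process on a class $\cF$ by the conditional law of
\[
f\mapsto n^{-1/2}\sum_{i=1}^n W_i\big(f(X_i)-Pf\big).
\]
Three classical results say when this is legitimate.
\begin{enumerate}
\item[(P1)] (\emph{Efron's bootstrap}). Gin\'e and Zinn \cite{GZ90} proved that the bootstrap converges in probability to a Gaussian limit if and only if $\cF$ is Donsker.
\item[(P2)] (\emph{Exchangeable weights}). Pr{\ae}stgaard and Wellner \cite{PW93} showed that the Donsker property suffices for general exchangeable weights under an $L_{2,1}$ condition. See \cite{Wel01} for converse results.
\item[(P3)] (\emph{Multipliers}). Centered i.i.d.\ weights preserve the central limit theorem (CLT) for every Donsker class exactly when they belong to $L_{2,1}$; see \cite{LT86,LT91}.
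\end{enumerate}
No entropy condition appears in these statements. A proof of the CLT, by any method, also justifies the bootstrap.

The corresponding objects of order $m$ are the degenerate $U$-process and its weighted version,
\begin{equation}\label{eq:U}
\begin{aligned}
\U_n(f)&=n^{-m/2}\sum_{i\in I_n^m}f(X_{i_1},\ldots,X_{i_m}),\\
\U_n^W(f)&=n^{-m/2}\sum_{i\in I_n^m}W_{i_1}\cdots W_{i_m}f(X_{i_1},\ldots,X_{i_m}),
\end{aligned}
\end{equation}
where $I_n^m$ is the set of $m$-tuples of distinct indices in $\{1,\ldots,n\}$. For a single kernel the bootstrap is well understood \cite{AG92,HJ93,DM94}. Uniform results have been obtained under conditions on the size of the class. Arcones and Gin\'e \cite{AG94} treat VC classes, Zhang \cite{Zha01} studies the Bayesian bootstrap in the non-degenerate case, and \cite{CK20,CH26} give finite-sample approximations for suprema and maxima. The work closest to ours is that of Han \cite{Han22}, who proves multiplier and exchangeable bootstrap CLTs under a uniform entropy condition. His multiplier inequality takes as input the decoupled $U$-process at \emph{all} sample sizes $(\ell_1,\ldots,\ell_m)$, and entropy is used to control that input. To our knowledge, it has not been decided whether the CLT for $\U_n$ alone is enough, as (P1)--(P3) suggest.

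We show that it is not, and we identify the statements that replace (P1)--(P3).
\begin{enumerate}
\item[(Q1)] (\emph{Which weights are always valid}). Let $m\ge2$. A scheme that reweights a positive fraction of the sample is valid for every class satisfying the CLT if and only if $\max_i|W_i|=\OP(1)$ (Theorem \ref{thm:weights}). Rademacher multipliers and half-sampling are therefore always valid. Efron's bootstrap, the Bayesian bootstrap and Gaussian multipliers are not. In (P3), the space $L_{2,1}$ has to be replaced by $L_\infty$.
\item[(Q2)] (\emph{Which classes can always be bootstrapped}). All exchangeable schemes are valid for a class if and only if it satisfies the $m$-sample CLT with no restriction on the ratios of the sample sizes (Theorem \ref{thm:classes}). No assumption on entropy or on the moments of the envelope is made.
\item[(Q3)] (\emph{The converse}). For bounded kernels of order two, convergence of the bootstrap implies the CLT. For each $m\ge3$ there is a bounded class on which all the usual schemes converge, although $\U_n$ is not even bounded in probability (Theorems \ref{thm:two} and \ref{thm:three}).
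\item[(Q4)] (\emph{Non-degenerate problems}). The Gin\'e--Zinn equivalence does hold for non-degenerate $U$-processes with a square integrable envelope (Theorem \ref{thm:nondeg}). The failure in (Q1) nevertheless reaches asymptotically normal $M$-estimators, through the second-order term of the criterion (Proposition \ref{prop:M}).
\end{enumerate}

The reason for (Q1) is visible for kernels $\varphi(x)\chi(y)$. Let $\varphi$ range over a class that can fit any signs at the $n$ observations, and let $\chi$ range over a class whose members each see a single observation. The supremum of the unweighted sum is of order $n\cdot1$, as the CLT requires. The supremum of the weighted sum is of order $\sum_i|W_i|\cdot\max_i|W_i|$. An order-one process has no second factor that could compensate for the first in this way.

Our counterexamples are built for the purpose and have large entropy, as they must by \cite{Han22}. Bootstrap limits are taken in probability throughout; we do not study almost sure versions.

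Section \ref{sec:ineq} contains the multiplier inequality. Section \ref{sec:deg} treats (Q1)--(Q3), and Section \ref{sec:nondeg} treats (Q4). The proofs are in Sections \ref{sec:pf2}--\ref{sec:aux}.

\subsection{Notation}
Kernels are measurable and symmetric. Classes of kernels are countable, with an a.e.\ finite envelope $F=\sup_f|f|$, and $\|Z\|_\cF=\sup_{f\in\cF}|Z(f)|$. An integrable kernel is \emph{canonical} if its integral in any one variable vanishes a.e. The Hoeffding projections are $\pi_kf=(\delta_{x_1}-P)\times\cdots\times(\delta_{x_k}-P)\times P^{m-k}f$. For $w\in\R^n$ put
\[
S_w(f)=\sum_{i\in I_n^m}w_{i_1}\cdots w_{i_m}f(X_{i_1},\ldots,X_{i_m}),
\]
and write $S_n$ when all $w_i=1$. For independent copies $X^{(1)},\ldots,X^{(m)}$ of the sample and $\bl=(\ell_1,\ldots,\ell_m)$, put
\[
T_{\bl}(f)=\sum_{i_1\le\ell_1,\ldots,i_m\le\ell_m}f(X^{(1)}_{i_1},\ldots,X^{(m)}_{i_m}),\qquad \vol=\ell_1\cdots\ell_m .
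\]

We write $|w|_p$ for the $\ell_p$ norm of a vector, $\|Y\|_p$ for the $L_p$ norm of a random variable, and $\|Y\|_{p,1}=\int_0^\infty\Prob(|Y|>t)^{1/p}dt$. Let $w_1^*\ge w_2^*\ge\cdots$ be the ordered moduli of the entries of $w$, padded with zeros, and let $N_w(t)=\#\{i:|w_i|>t\}$. For $\tau\in[0,1]$ define
\[
\Lambda_\tau(w)=\int_0^{|w|_\infty}N_w(t)^\tau dt=\sum_{j\geq1}a_j(\tau)w_j^*,
\]
where $a_1(\tau)=1$ and $a_j(\tau)=j^\tau-(j-1)^\tau$ for $j\ge2$. The sequence $a_j(\tau)$ is non-increasing. We have $\Lambda_0=|\cdot|_\infty$, $\Lambda_1=|\cdot|_1$ and, by Minkowski's inequality, $\Lambda_{1/2}\ge|\cdot|_2$. The vector $w^{[k]}$ is $w$ with its $k-1$ entries of largest modulus set to zero. Constants $C_m$ depend only on $m$ and may change from one occurrence to the next.

Weak convergence in $\ell^\infty(\cF)$ to a tight limit is written $\rightsquigarrow$. For processes depending on the data and the weights, $Z_n\rightsquigarrow_WK$ means that $K$ is tight and $\sup_h|\E_Wh(Z_n)-\E h(K)|\to0$ in outer probability. Here $\E_W$ integrates over the weights, and $h$ ranges over the $1$-Lipschitz functions on $\ell^\infty(\cF)$ bounded by one.

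A \emph{finite approximation} is a map $\Pi:\cF\to\cF$ with finite range, and $\cF_\Pi=\{f-\Pi f:f\in\cF\}$. A sequence $Z_n$ of processes, linear in $f$, is \emph{approximable} if for every $\epsilon>0$ there is a $\Pi$ with $\limsup_n\Prob(\|Z_n\|_{\cF_\Pi}>\epsilon)\le\epsilon$.

\section{Multiplier inequality under a one-sample hypothesis}\label{sec:ineq}

We first ask how large $S_w$ can be when only the size of the unweighted process is known.

\begin{theorem}\label{thm:ineq}
Let $\cF$ be a class of canonical kernels of order $m\ge1$, let $q\in\{0,\ldots,m-1\}$, and let $\phi\ge0$ be non-decreasing. If $\E\|S_\ell\|_\cF\le\ell^q\phi(\ell)$ for $1\le\ell\le mn$, then for all $w\in\R^n$,
\[
\E\|S_w\|_\cF\le C_m|w|_1^q\,|w|_\infty^{m-q-1}\int_0^{|w|_\infty}\phi\big(mN_w(t)\big)\,dt .
\]
In particular, if $\tau\in[0,1]$ and $\E\|S_\ell\|_\cF\le\kappa\ell^{q+\tau}$ for $\ell\le mn$, then
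\begin{equation}\label{eq:power}
\E\|S_w\|_\cF\le C_m\kappa\,|w|_1^q\,\Lambda_\tau(w)\,|w|_\infty^{m-q-1}.
\end{equation}
\end{theorem}

Write $\beta=q+\tau$. If $\beta>m-1$, the factor $|w|_\infty$ is absent, and identically distributed weights in $L_{1/\tau,1}$ preserve the order $n^\beta$ in probability. If $\beta\le m-1$, the largest weight enters the bound. The degenerate CLT has $\beta=m/2$, so it falls in the first regime only for $m=1$. The next result shows that the largest weight cannot be removed.

\begin{theorem}\label{thm:sharp}
Let $m\ge2$, let $P$ be uniform on $[0,1)$, let $\tau_1,\ldots,\tau_m\in[0,1]$, and put $\beta=\sum_k\tau_k$.
\begin{enumerate}
\item For each $n$ there is a finite class $\cH$ of canonical kernels bounded by one such that $\E\|S_\ell\|_\cH\le C_m\ell^\beta$ for $\ell\le mn$, and
\[
\E\|S_w\|_\cH\ge C_m^{-1}\prod_{k=1}^m\Lambda_{\tau_k}(w^{[k]})\qquad\text{for all }w\in\R^n.
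\]
\item Let $\beta=m/2$ and $0\le\epsilon_n\to0$. There is a class $\cF$ of canonical kernels bounded by one such that $\U_n$ converges weakly in $\ell^\infty(\cF)$, $\sup_n\E\|\U_n\|_\cF<\infty$, and almost surely, for all large $n$,
\[
\|S_w\|_\cF\ge\epsilon_n\prod_{k=1}^m\Lambda_{\tau_k}(w^{[k]})\qquad\text{for all }w\in\R^n .
\]
\end{enumerate}
\end{theorem}

The choice $(1,\ldots,1,\tau,0,\ldots,0)$ in part (1) shows that \eqref{eq:power} is attained simultaneously for all $w$, up to a constant and the deletion of at most $m-1$ entries. Examples in $c_0$ were used in \cite{LT86} to show that $L_{2,1}$ is needed for $m=1$, and product classes were used for lower bounds in \cite[Proposition 2.4]{Han22}. Our construction differs in that it multiplies factors with \emph{different} growth exponents.

\section{The bootstrap for degenerate $U$-processes}\label{sec:deg}

In this section $\cF$ is a class of canonical kernels in $L_2(P^m)$. Let $G_P$ be the isonormal process on the centered functions in $L_2(P)$. The Gaussian chaos $K_P$ is the linear, $L_2$-continuous process with $K_P(\varphi^{\otimes m})=H_m(G_P\varphi)$ for centered $\varphi$ with $P\varphi^2=1$, where $H_m$ is the monic Hermite polynomial. The finite-dimensional laws of $\U_n$ converge to those of $K_P$ \cite[Section 4.2]{dlPG99}. We say that $\cF$ satisfies the \emph{CLT} if $\U_n\rightsquigarrow K_P$, and the \emph{$W$-bootstrap CLT} if $\U_n^W\rightsquigarrow_WK_P$.

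\begin{assumption}\label{ass}
The weights $W=(W_{n1},\ldots,W_{nn})$ are independent of the data, and:
\begin{enumerate}
\item[(W1)] they are exchangeable, with $\sup_n\|W_{n1}\|_{2,1}<\infty$;
\item[(W2)] $n^{-1}\sum_iW_{ni}\to0$, $\ n^{-1}|W|_2^2\to1$ and $n^{-1}|W|_\infty^2\to0$ in probability.
\end{enumerate}
\end{assumption}

We call such an array a \emph{scheme} and usually drop the index $n$. By Jensen's inequality $\E\Lambda_{1/2}(W)\le\sqrt n\|W_{n1}\|_{2,1}$, so
\begin{equation}\label{eq:L21}
\Lambda_{1/2}(W)=\OP(\sqrt n).
\end{equation}
A scheme is \emph{full-sample} if $n/|W|_1=\OP(1)$. This holds whenever $\{W_{n1}^2\}$ is uniformly integrable. Examples are centered i.i.d.\ multipliers in $L_{2,1}$ with variance one, and $W=(\xi-1)/c$ for the bootstrap weights $\xi$ of \cite{PW93} or, when $m\geq2$, of \cite[Assumption A]{Han22}.

Our first result identifies the schemes that can be used whenever the CLT holds.

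\begin{theorem}\label{thm:weights}
Let $m\ge2$ and let $W$ be a scheme.
\begin{enumerate}
\item If $|W|_\infty=\OP(1)$, then for every $P$, every class that satisfies the CLT satisfies the $W$-bootstrap CLT.
\item Suppose that $n^{-1}|W|_1|W|_\infty$ is not $\OP(1)$. For $P$ uniform on $[0,1)$, there is a class $\cF$ bounded by one that satisfies the CLT, and for which $\|\U_n^W\|_\cF$ is not $\OP(1)$. If $n^{-1}|W|_1|W|_\infty\to\infty$ in probability, $\cF$ can be chosen so that $\|\U_n^W\|_\cF\to\infty$ in probability.
\end{enumerate}
In particular, for a full-sample scheme, the CLT implies the $W$-bootstrap CLT for all $P$ and $\cF$ if and only if $\max_i|W_i|=\OP(1)$.
\end{theorem}

The largest weight is of order $\log n/\log\log n$ for Efron's bootstrap, $\log n$ for the Bayesian bootstrap, and $\sqrt{\log n}$ for Gaussian multipliers. Part (2) applies to all three.

\begin{remark}
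The failure is not caused by the omission of diagonal terms in \eqref{eq:U}. The kernels in our examples vanish on the diagonals. For Efron's weights, $\U_n^W(f)$ is therefore the bootstrap $V$-statistic $n^{m/2}(\Prob_n^*-\Prob_n)^mf$, where $\Prob_n$ and $\Prob_n^*$ are the empirical measures of the sample and the resample. For $m=2$ this differs by at most $4$ from the empirically centered bootstrap $U$-statistic of \cite{AG92}, which thus diverges as well.
\end{remark}

Next we identify the classes for which the choice of scheme does not matter. Say that $\cF$ satisfies the \emph{$m$-sample CLT} if $\vol^{-1/2}T_{\bl}$ converges weakly in $\ell^\infty(\cF)$ to a tight limit as $\min_k\ell_k\to\infty$.

\begin{theorem}\label{thm:classes}
For $m\ge1$ the following are equivalent, and they imply the CLT.
\begin{enumerate}
\item $\cF$ satisfies the $m$-sample CLT.
\item $\cF$ satisfies the $W$-bootstrap CLT for every scheme $W$.
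\item For every $\epsilon>0$ there are $\Pi$ and $n_0$ such that $\E\|T_{\bl}\|_{\cF_\Pi}\le\epsilon\vol^{1/2}$ whenever $\min_k\ell_k\ge n_0$.
\end{enumerate}
\end{theorem}

For $m=1$, condition (1) is the Donsker property. For $m\ge2$ it is strictly stronger than the CLT, by Theorem \ref{thm:weights}. Condition (3) is the kind of estimate that is derived from entropy in \cite{Han22}, and the implication (3)$\Rightarrow$(2) is Han's argument, applied conditionally on the weights. The new content is that (3) is necessary and follows from weak convergence alone. This rests on Proposition \ref{prop:quantile}, which converts bounds in probability at all sample sizes into a bound in expectation.

We turn to the converse half of (P1). Here orders two and three behave differently.

\begin{theorem}\label{thm:two}
Let $m=2$, let $\cF$ be uniformly bounded, and let $W$ be a scheme.
\begin{enumerate}
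\item If $|W|_1|W|_\infty=\OP(n)$, the CLT implies the $W$-bootstrap CLT.
\item If $W$ is full-sample, the $W$-bootstrap CLT implies the CLT.
\end{enumerate}
\end{theorem}

\begin{remark}
By Theorem \ref{thm:weights}(2), the condition in (1) is exact among all schemes. For example, resample $k$ points with replacement, where $k\to\infty$ and $k=o(n)$, and let $\nu_i$ be the counts. Then $W_i=\sqrt{n/k}\,(\nu_i-k/n)$ is a scheme, and $n^{-1}|W|_1|W|_\infty$ is of the order of $\max_i\nu_i$. This maximum is $\OP(1)$ exactly when $\limsup\log k/\log n<1$. Thus $k=n/\log n$ is too large for the $k$ out of $n$ bootstrap to be valid on all bounded classes satisfying the CLT.
\end{remark}

\begin{theorem}\label{thm:three}
Let $m\ge3$ and let $P$ be uniform on $[0,1)$. There is a class $\cF$ of canonical kernels bounded by one with the following properties.
\begin{enumerate}
\item $\Prob(\|\U_n\|_\cF\ge C_m^{-1}n^{1/10})\to1$.
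\item $\cF$ satisfies the $W$-bootstrap CLT for every scheme such that we have $\sup_nn^{-1}\E(\sum_iW_{ni})^2<\infty$ and $\sup_n\E|W_{n1}|^p<\infty$ for all $p$.
\end{enumerate}
\end{theorem}

Part (2) covers Efron's bootstrap, the Bayesian bootstrap, half-sampling, and Gaussian and Rademacher multipliers. On this class, bootstrap confidence bands based on any of these schemes have coverage tending to zero.

\section{Non-degenerate $U$-processes and $M$-estimators}\label{sec:nondeg}

Now let $\xi=(\xi_{n1},\ldots,\xi_{nn})$ be non-negative with sum $n$, and suppose that $W=(\xi-1)/c$ is a full-sample scheme for some $c>0$. For kernels that need not be canonical, put $U_n=S_n/|I_n^m|$ and $U_{n,\xi}=S_\xi/|I_n^m|$.

\begin{theorem}\label{thm:nondeg}
Let $\cF$ be a class of kernels of order $m$ with $P^mF^2<\infty$, and let $G(f)=mG_P(\pi_1f)$. Then
\[
\sqrt n\,(U_n-P^m)\rightsquigarrow G\quad\text{if and only if}\quad\sqrt n\,(U_{n,\xi}-U_n)\rightsquigarrow_Wc\,G .
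\]
\end{theorem}

For Efron's weights, the $U$-statistic recomputed on the resample differs from $U_{n,\xi}$ only by terms with a repeated observation. Their expected proportion is $O(1/n)$. The theorem therefore applies to that statistic too, provided $F$ is integrable on all diagonals.

The reason for the positive result is that the $k$-th Hoeffding projection has to be $o(n^{k-1/2})$, and $k-1/2>k-1$ lies in the first regime of Theorem \ref{thm:ineq}. In $M$-estimation the second projection has to be $o(n)$ near the true parameter, which lies in the second regime. The consequence is as follows.

\begin{proposition}\label{prop:M}
Let $P$ be uniform on $[0,1)$ and $\theta_0=1/2$, and suppose that $|\xi|_\infty\to\infty$ in probability. There are uniformly bounded kernels $f_\theta$ of order two, $\theta\in[0,1]$, such that
\begin{gather*}
P^2(f_\theta-f_{\theta_0})=-(\theta-\theta_0)^2,\qquad\pi_1(f_\theta-f_{\theta_0})(x)=(\theta-\theta_0)(x-\theta_0),\\
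\sup_{|\theta-\theta_0|\le\delta_n}n|U_n(\pi_2f_\theta)|=\oP(1)\quad\text{for all }\delta_n\to0,
\end{gather*}
and such that the following holds. Maximizers $\hat\theta_n$ of $U_n(f_\theta)$ and $\theta_n^*$ of $U_{n,\xi}(f_\theta)$ exist a.s. Any measurable choices of them are consistent, and $\sqrt n(\hat\theta_n-\theta_0)\rightsquigarrow\mathcal N(0,1/12)$. However, $\sqrt n|\theta_n^*-\hat\theta_n|\to\infty$ in probability along a subsequence.
\end{proposition}

Hence the entropy condition (M2) in \cite[Theorem 4.2]{Han22} cannot be weakened to negligibility of the second-order term, although that is enough for asymptotic normality.

\section{Proofs for Section \ref{sec:ineq}}\label{sec:pf2}

\subsection{Proof of Theorem \ref{thm:ineq}}
Let $\psi(\bl)=\E\|T_{\bl}\|_\cF$. Lemma \ref{lem:upper}(1) gives $\psi(\ell,\ldots,\ell)\le C_m\ell^q\phi(m\ell)$ for $\ell\le n$. Let $n\ge\ell_1\ge\cdots\ge\ell_m\ge1$ and $\ell=\ell_{q+1}$. By Lemma \ref{lem:upper}(3), $\psi$ is monotone and subadditive in each argument, so
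\[
\psi(\bl)\le\psi(\ell,\ldots,\ell)\prod_{k\le q}\lceil\ell_k/\ell\rceil\le C_m\,\ell_1\cdots\ell_q\,\phi(m\ell_{q+1}).
\]
The integral in \eqref{eq:layer} is $m!$ times its part over $t_1\le\cdots\le t_m$. On that part the last display bounds the integrand by $C_mN_w(t_1)\cdots N_w(t_q)\phi(mN_w(t_{q+1}))$. Integrating this bound over all of $[0,|w|_\infty)^m$ proves the theorem. \qed

\subsection{Proof of Theorem \ref{thm:sharp}}
Let $\varphi_1,\ldots,\varphi_m$ be centered functions on $[0,1)$, bounded by one, with disjoint supports. Define
\[
[\varphi_1,\ldots,\varphi_m](x_1,\ldots,x_m)=\sum_\sigma\prod_{k=1}^m\varphi_k(x_{\sigma(k)}),
\]
where $\sigma$ runs over the permutations. At each point at most one summand is non-zero. The kernel is thus bounded by one. It is canonical and vanishes on the diagonals, so
\begin{equation}\label{eq:factor}
S_w\big([\varphi_1,\ldots,\varphi_m]\big)=m!\prod_{k=1}^m\sum_iw_i\varphi_k(X_i).
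\end{equation}

Let $M$ be a power of two, and split $[0,1)$ into $M$ equal cells. The Haar function $h_c$ equals $1$ on the left half of cell $c$, $-1$ on its right half, and $0$ elsewhere. Let $\Omega_{n,M}$ be the event that $X_1,\ldots,X_n$ lie in different cells, so that $\Prob(\Omega_{n,M}^c)\le n^2/M$. Put $Z_w=\max_c|\sum_iw_ih_c(X_i)|$. For $p\ge4$, Rosenthal's inequality gives
\[
\E\Big|\sum_iw_ih_c(X_i)\Big|^p\le C_p\big((|w|_2^2/M)^{p/2}+|w|_p^p/M\big).
\]
Summing over $c$, we get
\begin{equation}\label{eq:rosenthal}
\|Z_w\|_p\le C_p\big(M^{-1/4}|w|_2+|w|_p\big).
\end{equation}

For $\bm\tau\in[0,1]^m$ and $M\ge mN$, let $\cH(\bm\tau,N,M)$ be the finite class of all kernels $[\varphi_1,\ldots,\varphi_m]$ with
\[
\varphi_k=\sum_{j=1}^Ns_{kj}\,a_j(\tau_k)\,h_{c(k,j)},\qquad s_{kj}\in\{-1,0,1\},
\]
where the $mN$ cells $c(k,j)$ are distinct.

\begin{lemma}\label{lem:block}
Let $m\ge2$, $\cH=\cH(\bm\tau,N,M)$ and $\beta=\sum_k\tau_k$.
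\begin{enumerate}
\item On $\Omega_{n,M}$, every $w\in\R^n$ satisfies $\|S_w\|_\cH\le m!\prod_k\Lambda_{\tau_k}(w)$. If $n\le N$, it also satisfies
\[
\max_{f\in\cH}S_w(f)\ge m!\,m^{-m}\prod_k\Lambda_{\tau_k}(w^{[k]}).
\]
\item Given $\bm\tau$ and $N$, for all sufficiently large $M$ the bound $\E\|S_\ell\|_\cH\le(m!+1)\ell^\beta$ holds for $\ell\le mN$. If $\beta=m/2$, it holds for every $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The upper bound follows from \eqref{eq:factor} and the rearrangement inequality. For the lower bound, let $c(k,j)$ be the cell of the observation carrying the weight $w^*_{k+(j-1)m}$, and choose $s_{kj}$ to make its contribution non-negative. If $k+(j-1)m>n$, take an unused cell and $s_{kj}=0$. Both $a_j(\tau_k)$ and $w_j^*$ are non-increasing in $j$. Grouping the indices $i$ in blocks $((j-1)m,jm]$ therefore gives
\[
\sum_iw_i\varphi_k(X_i)=\sum_ja_j(\tau_k)w^*_{k+(j-1)m}\ge\frac1m\sum_ia_i(\tau_k)w^*_{k+i-1}=\frac1m\Lambda_{\tau_k}(w^{[k]}).
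\]

(2) Fix $L\ge mN$. For $\ell\le L$, part (1) and $|f|\le1$ give $\E\|S_\ell\|_\cH\le m!\,\ell^\beta+L^{m+2}/M$. For $\ell>L$, each factor in \eqref{eq:factor} is at most $NZ_{(1,\ldots,1)}$ in modulus. By \eqref{eq:rosenthal} with $p=2m$,
\[
\E\|S_\ell\|_\cH\le C_mN^m\big(M^{-1/4}+L^{-1/4}\big)^m\ell^{m/2}.
\]
Choose $L$ large, and then $M$ large.
\end{proof}

Part (1) of the theorem follows by taking $N=n$ and $M\ge2n^2$ large.

For part (2), choose $N_0<N_1<\cdots$ such that $\epsilon_n\le2^{-j}m!\,m^{-m}$ for all $n>N_{j-1}$. Choose $M_j\ge2^jN_j^2$ as in Lemma \ref{lem:block}(2), and set
\[
\cF=\bigcup_{j\ge1}2^{-j}\cH(\bm\tau,N_j,M_j).
\]
For every $n$, the expected supremum of $|\U_n|$ over the blocks $j>J$ is at most $(m!+1)2^{-J}$. Let $\Pi$ fix the first $J$ blocks and send the remaining kernels to $0\in\cF$. This shows that $\U_n$ is approximable, so it converges by Lemma \ref{lem:approx}. By the Borel--Cantelli lemma, almost surely $\Omega_{N_j,M_j}$ occurs for all large $j$. For $N_{j-1}<n\le N_j$, apply Lemma \ref{lem:block}(1) to block $j$. \qed

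\section{Proofs for Section \ref{sec:deg}}

By Lemmas \ref{lem:approx} and \ref{lem:fidi}, the CLT holds if and only if $\U_n$ is approximable, and the $W$-bootstrap CLT holds if and only if $\U_n^W$ is approximable. In the latter case $\U_n^W\rightsquigarrow K_P$ also unconditionally. We use these facts throughout.

\subsection{Proof of Theorem \ref{thm:weights}}
(1) Condition on $W$, and apply Lemma \ref{lem:upper}(2) to $W/L$ on the event $|W|_\infty\le L$. For every $\Pi$ this gives
\begin{multline*}
\limsup_n\Prob(\|\U_n^W\|_{\cF_\Pi}>\epsilon)\\
\le\limsup_n\Prob(|W|_\infty>L)+C_m\limsup_n\Prob(C_mL^m\|\U_n\|_{\cF_\Pi}>\epsilon).
\end{multline*}
Choose $L$ to make the first term small, and then $\Pi$ to make the second small.

(2) Let $\Gamma_n=n^{-1}|W|_1|W|_\infty$. If $\Gamma_n$ is not $\OP(1)$, there are $\eta>0$ and $n_j\uparrow\infty$ with $\Prob(\Gamma_{n_j}>j^2)\ge\eta$. Take $\epsilon_{n_j}=1/j$, and $\epsilon_n=0$ for other $n$. If $\Gamma_n\to\infty$ in probability, take instead $\epsilon_n\to0$ so slowly that $\epsilon_n\Gamma_n\to\infty$ in probability.

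Apply Theorem \ref{thm:sharp}(2) with $\bm\tau=(0,1,\frac12,\ldots,\frac12)$. By (W2), $|W|_\infty/|W|_1\le|W|_\infty^2/|W|_2^2\to0$ in probability. Hence, with probability tending to one,
\[
|W^{[2]}|_1\ge|W|_1/2,\qquad\Lambda_{1/2}(W^{[k]})\ge|W^{[k]}|_2\ge\sqrt n/2\quad(3\le k\le m).
\]
It follows that $\Prob(\|\U_n^W\|_\cF\ge2^{1-m}\epsilon_n\Gamma_n)\to1$, which proves (2). The last assertion of the theorem follows from $|W|_\infty=\Gamma_n\cdot n/|W|_1$. \qed

\subsection{Proof of Theorem \ref{thm:classes}}
\emph{(3) implies (2) and the CLT.} By monotonicity, $\E\|T_{\bl}\|_{\cF_\Pi}\le\epsilon\prod_k(\ell_k\vee n_0)^{1/2}$ for all $\bl$. Then \eqref{eq:layer} gives
\[
\E\big[\|\U_n^W\|_{\cF_\Pi}\,\big|\,W\big]\le C_m\epsilon\bigg(\frac{\Lambda_{1/2}(W)+\sqrt{n_0}\,|W|_\infty}{\sqrt n}\bigg)^m .
\]
By \eqref{eq:L21} and (W2), $\U_n^W$ is approximable. The same bound with all weights equal to one shows that $\U_n$ is approximable.

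\emph{(3) implies (1).} For products $\varphi_1\otimes\cdots\otimes\varphi_m$ of centered functions, $\vol^{-1/2}T_{\bl}$ converges jointly in law by the multivariate CLT. These products span a dense subspace of the canonical, not necessarily symmetric, functions in $L_2(P^m)$, on which $\vol^{-1/2}T_{\bl}$ is an isometry. So all finite-dimensional laws converge, and Lemma \ref{lem:approx} applies.

\emph{Each of (1) and (2) implies (3).} Let $R_{\bl}$ be defined by \eqref{eq:R} with $\cG=\cF_\Pi$. We claim that there is a constant $C_1=C_1(m)$ such that, for each $\epsilon>0$, some $\Pi$ and $n_0$ satisfy
\begin{equation}\label{eq:claim}
\Prob\big(R_{\bl}>C_1\epsilon\vol^{1/2}\big)\le C_1\epsilon\qquad\text{whenever }\min_k\ell_k\ge n_0 .
\end{equation}
If $C_1\epsilon<2^{-m}$, Proposition \ref{prop:quantile} and Lemma \ref{lem:lower}(1) then give $\E\|T_{\bl}\|_{\cF_\Pi}\le3^mC_1\epsilon\vol^{1/2}$ for these $\bl$, which is (3).

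Under (1), the claim follows from Lemma \ref{lem:approx}(1) and Lemma \ref{lem:lower}(2).

Assume (2). Then $K_P$ is tight, so there is a $\Pi$ with $\Prob(\|K_P\|_{\cF_\Pi}\ge\epsilon)\le\epsilon$. By the portmanteau theorem, this one $\Pi$ satisfies
\begin{equation}\label{eq:allW}
\limsup_n\Prob(\|\U_n^W\|_{\cF_\Pi}>\epsilon)\le\epsilon\qquad\text{for every scheme }W.
\end{equation}
Suppose that \eqref{eq:claim} fails for every $n_0$. It then fails along a sequence $\bl(j)$ with $\min_k\ell_k(j)\to\infty$, and we may assume that $n_j=2\sum_k\ell_k(j)$ is strictly increasing. For $n=n_j$ and $\bl=\bl(j)$, put $b_k=(n/(2m\ell_k))^{1/2}$. Let $w\in\R^n$ consist, for each $k$, of $\ell_k$ entries $b_k$ and $\ell_k$ entries $-b_k$. Then
\[
\sum_iw_i=0,\qquad|w|_2^2=n,\qquad\frac{|w|_\infty^2}n\to0,\qquad\Lambda_{1/2}(w)\le\sum_kb_k\sqrt{2\ell_k}=\sqrt{mn}.
\]
Let $W$ be a uniform random permutation of $w$ for $n=n_j$, and let it be i.i.d.\ Rademacher for all other $n$. This is a scheme, because $\|W_{n1}\|_{2,1}=\Lambda_{1/2}(w)/\sqrt n$ for $n=n_j$. Also, $S_W$ has the law of $S_w$, and $b_1\cdots b_m=(n/(2m))^{m/2}\vol^{-1/2}$. By \eqref{eq:allW} and Lemma \ref{lem:lower}(3), with the constant $C_m$ of that lemma,
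\[
\Prob\big(R_{\bl}>(2m)^{m/2}C_m\epsilon\vol^{1/2}\big)\le2C_m\epsilon
\]
for large $j$. This is a contradiction once $C_1\ge2(2m)^{m/2}C_m$. \qed

\subsection{Proof of Theorem \ref{thm:two}}
We first prove the following claim. If $\U_n$ is approximable, or if $\U_n^W$ is approximable for a full-sample scheme, then
\begin{equation}\label{eq:L1}
\inf_\Pi\limsup_\ell\ell^{-1}\E\|S_\ell\|_{\cF_\Pi}=0 .
\end{equation}

Treat the first case as $W\equiv1$. There is an $a>0$ such that, for large $n$, we have $|W|_1\ge an$ and $|W|_2^2\le2n$ with probability at least $1/2$. On that event, by the Cauchy--Schwarz inequality, at least $a^2n/8$ weights have modulus at least $a/2$. Put $\ell=\lfloor a^2n/16\rfloor$, which runs through all large integers as $n$ varies. Let $R=R_{(\ell,\ell)}$ for $\cG=\cF_\Pi$. By approximability and Lemma \ref{lem:lower}(3), applied conditionally on $W$, for every $\epsilon>0$ there is a $\Pi$ such that
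\begin{equation}\label{eq:Rsmall}
\Prob(R/\ell>\epsilon)\le\epsilon\qquad\text{for all large }\ell .
\end{equation}

To pass to expectations we use the self-bounding argument for Rademacher averages; cf.\ \cite[Chapter 3]{BLM13}. Let $b=2\sup_{f\in\cF}\sup_x|f(x)|$. The variable $R$ is a function of $2\ell$ independent pairs $u=(X_i^{(k)},\bar X_i^{(k)})$. Define $R^u$ in the same way as $R$, with the terms involving $u$ deleted. Then $0\le R-R^u\le4b\ell$. For each $k$, the $\ell$ deleted sums add up to $\ell-1$ times the full sum, so $\sum_u(R-R^u)\le2R$. The Efron--Stein inequality gives
\[
\Var(R)\le\sum_u\E(R-R^u)^2\le8b\ell\,\E R.
\]
Any $Y\ge0$ with finite variance satisfies
\begin{equation}\label{eq:tailvar}
\E Y\le t+\Prob(Y>t)\,\E Y+\sqrt{\Prob(Y>t)\Var(Y)} .
\end{equation}
Take $Y=R/\ell$ and $t=\epsilon\le1/2$. By \eqref{eq:Rsmall}, $\E Y/2\le\epsilon+\sqrt{8b\epsilon\,\E Y}$, and so $\E Y\le(4+32b)\epsilon$. Finally, $\E\|S_\ell\|_{\cF_\Pi}\le C\E R$ by \eqref{eq:layer} and Lemma \ref{lem:lower}(1). This proves \eqref{eq:L1}.

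Part (2) is immediate from \eqref{eq:L1}. For part (1), \eqref{eq:L1} provides, for each $\epsilon$, a $\Pi$ and a $B<\infty$ with $\E\|S_\ell\|_{\cF_\Pi}\le\epsilon\ell+B$ for all $\ell$. Theorem \ref{thm:ineq} with $q=0$ gives
\[
\E\big[\|\U_n^W\|_{\cF_\Pi}\,\big|\,W\big]\le Cn^{-1}\big(\epsilon|W|_1|W|_\infty+B|W|_\infty^2\big).
\]
Hence $\U_n^W$ is approximable. \qed

\subsection{Proof of Theorem \ref{thm:three}}
Let $\alpha=m/2-1/10$. For $N=2^j$, $j\ge1$, put
\[
\rho=N^{-\alpha},\qquad M=2^mN^4,\qquad v=\bm1_{[0,\rho/2)}-\rho\bm1_{[0,1/2)} .
\]
Then $Pv=0$, $|v|\le1$ and $Pv^2\le\rho$. Let $\cH_N$ consist of the kernels $[v,\varphi_2,\ldots,\varphi_m]$ in which each $\varphi_k$ is a signed sum of at most $N$ Haar functions $h_c$. The cells are required to lie in $[1/2,1)$, and no cell is used twice. Let $\cF=\bigcup_N\cH_N$; it contains $0$.

(1) Let $N/2<n\le N$. Since $N\rho\to0$, the following holds with probability tending to one: no observation falls in $[0,\rho/2)$, the event $\Omega_{n,M}$ occurs, and each half of $[0,1)$ contains at least $n/3$ observations. Then $|\sum_iv(X_i)|\ge\rho n/3$, and the other $m-1$ factors in \eqref{eq:factor} can all be made at least $\lfloor n/(3m)\rfloor$. Hence $\|\U_n\|_{\cH_N}\ge C_m^{-1}\rho n^{m/2}\geq C_m^{-1}n^{1/10}$.

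(2) It suffices to find $C,c>0$, depending on $m$ and $W$, such that
\begin{equation}\label{eq:unif}
\sup_n\E\big(1\wedge\|\U_n^W\|_{\cH_N}\big)\le CN^{-c}.
\end{equation}
Indeed, the right side is summable over $N=2^j$, so $\U_n^W$ is then approximable.

Put $r=m-1$. By \eqref{eq:factor}, $\|\U_n^W\|_{\cH_N}\le m!\,|V|H^r$, where
\[
V=n^{-1/2}\sum_iW_iv(X_i),\qquad H=n^{-1/2}\min\big(|W|_1,\,NZ_W\big).
\]
Fix a large $p\ge2r$. By \eqref{eq:rosenthal}, the moment assumption and $NM^{-1/4}\le1$,
\begin{equation}\label{eq:H}
\|H\|_{2r}\le C\min\big(\sqrt n,\,1+Nn^{1/p-1/2}\big)\le CN^{1/2+1/p}.
\end{equation}
Let $\gamma=\alpha-1/20$. We consider two ranges of $n$.

Suppose that $n\le N^\gamma$. Outside an event of probability at most $n\rho\le N^{-1/20}$, no observation falls in $[0,\rho/2)$. Then $V$ equals $V_0=-\rho n^{-1/2}\sum_iW_i\bm1\{X_i<1/2\}$. We have
\[
\E V_0^2=\frac{\rho^2}{4n}\,\E\Big[\Big(\sum_iW_i\Big)^2+|W|_2^2\Big]\le C\rho^2 .
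\]
By the Cauchy--Schwarz inequality and \eqref{eq:H}, the expectation in \eqref{eq:unif} is at most $N^{-1/20}+CN^{-2/5+r/p}$.

Suppose that $n>N^\gamma$. Now use $\E V^2\le C\rho$ and the first bound in \eqref{eq:H}. The expectation in \eqref{eq:unif} is at most $CN^{e}$, where
\[
e=-\alpha/2+r\,(1-\gamma/2+\gamma/p)_+ .
\]
As $p\to\infty$, $e$ tends to $-1/20$ for $m=3$, to $-29/40$ for $m=4$, and to $-\alpha/2$ for $m\ge5$.

For $p$ large, both ranges give \eqref{eq:unif}. \qed

\section{Proofs for Section \ref{sec:nondeg}}

\subsection{Proof of Theorem \ref{thm:nondeg}}
For $w\in\R^n$ define
\[
V_w(f)=\sum_{k=1}^m\binom mkn^{1/2-k}S_w(\pi_kf),
\]
where $S_w(\pi_kf)$ is of order $k$. The class $\pi_k\cF$ has an envelope $F_k$ with $\|F_k\|_2\le2^k\|F\|_2$.

\emph{Step 1: reduction to $V$.} Hoeffding's decomposition gives
\[
S_\xi(f)=\sum_{k=0}^m\binom mk\sum_{i\in I_n^k}e(i)\,\xi_{i_1}\cdots\xi_{i_k}\,\pi_kf(X_{i_1},\ldots,X_{i_k}).
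\]
Here $e(i)$ is the sum of $\xi_{i_{k+1}}\cdots\xi_{i_m}$ over all completions of $i$ to an element of $I_n^m$. Since $\xi\ge0$ has sum $n$, we have $(n-m|\xi|_\infty)_+^{m-k}\le e(i)\le n^{m-k}$. Therefore
\[
\E\big[\|\sqrt n(U_{n,\xi}-P^m)-V_\xi\|_\cF\,\big|\,\xi\big]\le C_m\|F\|_1|\xi|_\infty/\sqrt n=\oP(1).
\]
The same holds for the vector $\bm1$ of ones. The two processes in the theorem may thus be replaced by $V_{\bm1}$ and $V_\xi-V_{\bm1}$.

For fixed $f$, the $k$-th term of $V_w(f)$ has second moment at most $C_mn^{1-2k}|w|_2^{2k}P^mf^2$. The terms with $k\ge2$ are therefore negligible. The ordinary CLT and Lemma \ref{lem:fidi} for order one give the required finite-dimensional convergence. By Lemma \ref{lem:approx}, it remains to show that approximability of either process is equivalent to
\begin{equation}\label{eq:star}
\inf_\Pi\max_{1\le k\le m}\limsup_\ell\ell^{1/2-k}\,\E\|S_\ell\|_{\pi_k\cF_\Pi}=0 .
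\end{equation}
For $V_{\bm1}$ this is a form of the reduction to Hoeffding projections in \cite{AG93}.

\emph{Step 2: \eqref{eq:star} is sufficient.} Given $\epsilon$, there are $\Pi$ and $B<\infty$ such that $\E\|S_\ell\|_{\pi_k\cF_\Pi}\le\ell^{k-1}(\epsilon\sqrt\ell+B)$ for all $k$ and $\ell$. Theorem \ref{thm:ineq}, with order $k$ and $q=k-1$, yields
\[
\E\big[\|V_\xi\|_{\cF_\Pi}\,\big|\,\xi\big]\le C_mn^{-1/2}\big(\epsilon\Lambda_{1/2}(\xi)+B|\xi|_\infty\big).
\]
Here $\Lambda_{1/2}(\xi)\le\sqrt n+c\Lambda_{1/2}(W)=\OP(\sqrt n)$ and $|\xi|_\infty=\oP(\sqrt n)$. The same bound applies to $\bm1$. So $V_{\bm1}$ and $V_\xi-V_{\bm1}$ are approximable.

\emph{Step 3: \eqref{eq:star} is necessary.} For $\delta\in(0,1)$, let $\Xi_n$ be the set of $w\ge0$ such that
\[
|w|_1\le n,\qquad|w|_2^2\le n/\delta,\qquad\#\{i:w_i\le1-\delta\}\ge\delta n .
\]
We have $\sum_i(1-\xi_i)_+=c|W|_1/2$, and each summand is at most one. Since $W$ is full-sample, we can fix $\delta$ so that $\Prob(\xi\in\Xi_n)\ge1/2$ for large $n$.

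Suppose that $V_\xi-V_{\bm1}$ is approximable, and let $0<\epsilon\le1/2$. By Fubini's theorem there is a $\Pi$ and, for each large $n$, a deterministic $w\in\Xi_n$ such that $Y=\|V_w-V_{\bm1}\|_{\cF_\Pi}$ satisfies $\Prob(Y>\epsilon)\le\epsilon$. If instead $V_{\bm1}$ is approximable, the same holds with $w=0\in\Xi_n$.

Replacing $X_j$ by an independent copy changes $Y$ by at most $C_m\|F\|_2(w_j+1)/\sqrt n$ in $L_2$. By the Efron--Stein inequality, $\Var(Y)\le C_m\|F\|_2^2/\delta$. Then \eqref{eq:tailvar} gives $\E Y\le C\sqrt\epsilon$, with $C$ independent of $\epsilon$, $\Pi$ and $n$.

Write $V_w-V_{\bm1}=\sum_kY_k$ according to the order $k$. Keep each $X_i$ with probability $\rho$ and otherwise resample it, independently, and take the expectation given the original sample. This operation multiplies $Y_k$ by $\rho^k$. By Jensen's inequality, $\E\|\sum_k\rho^kY_k\|_{\cF_\Pi}\le\E Y$. Using $\rho=1/m,2/m,\ldots,1$ and inverting a Vandermonde matrix, we obtain $\E\|Y_k\|_{\cF_\Pi}\le C\sqrt\epsilon$ for each $k$.

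Let $A$ be a set of $\ell=\lfloor\delta n\rfloor$ indices on which $w_i\le1-\delta$. Taking the expectation of $Y_k$ given $(X_i)_{i\in A}$ removes all tuples not contained in $A$. Averaging over the permutations of $(X_i)_{i\in A}$ then replaces the coefficients $w_{i_1}\cdots w_{i_k}-1\le-\delta$ by their mean. Neither operation increases the expected supremum. Hence
\[
\delta\,n^{1/2-k}\,\E\|S_\ell\|_{\pi_k\cF_\Pi}\le C\sqrt\epsilon .
\]
As $\ell$ runs through all large integers, \eqref{eq:star} follows. \qed

\subsection{Proof of Proposition \ref{prop:M}}
Choose $n_1\ge16$ and $n_{j+1}>16n_j$ such that $\Prob(|\xi|_\infty\ge32^j)\ge1-1/j$ for $n=n_j$. Choose increasing $M_j\ge2jn_j^2$ as in Lemma \ref{lem:block}(2), and let $\cH_j=16^{-j}\cH((0,1),n_j,M_j)$.

The intervals $\theta_0+[j/\sqrt{n_j},\,2j/\sqrt{n_j}]$ are disjoint subsets of $[0,1]$ and decrease to $\theta_0$. Index $\cH_j$ as $\{g_\theta:\theta\in\Theta_j\}$, where $\Theta_j$ is a finite subset of the $j$-th interval. Put $g_\theta=0$ for all other $\theta$, and define
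\[
f_\theta(x,y)=-\tfrac12(\theta-x)^2-\tfrac12(\theta-y)^2+g_\theta(x,y).
\]
The formulas for $P^2(f_\theta-f_{\theta_0})$ and $\pi_1(f_\theta-f_{\theta_0})$ are immediate, and $\pi_2f_\theta=g_\theta$. By Lemma \ref{lem:block}(2),
\begin{equation}\label{eq:gsmall}
\sup_n\E\sup_{j\geq J}\|\U_n\|_{\cH_j}\le C16^{-J},
\end{equation}
which gives the stated bound on the second-order term.

Let $\lambda=\sum_i\xi_i(n-\xi_i)\le n^2$. If $\lambda=0$ the criterion is constant. Otherwise put $\tilde X=\lambda^{-1}\sum_i\xi_i(n-\xi_i)X_i$. Up to a term free of $\theta$,
\begin{equation}\label{eq:crit}
S_\xi(f_\theta)=-\lambda(\theta-\tilde X)^2+S_\xi(g_\theta).
\end{equation}
We have $\lambda/n^2\to1$ in probability and, by computing the conditional variance, $\tilde X-\theta_0=\OP(n^{-1/2})$. Almost surely $\tilde X\notin\bigcup_j\Theta_j$. The values of \eqref{eq:crit} on $\Theta_j$ tend to its value at $\theta_0$ as $j\to\infty$. Hence the maximum is attained, and any maximizer satisfies
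\begin{equation}\label{eq:basic}
\lambda(\theta_n^*-\tilde X)^2\le S_\xi(g_{\theta_n^*}).
\end{equation}
Moreover $\sup_\theta|S_\xi(g_\theta)|=\oP(n^2)$. Indeed, the blocks $j\ge J$ contribute at most $16^{-J}n^2$, and each single kernel contributes $\OP(n)$. So $\theta_n^*$ is consistent.

The same reasoning applies with $\xi=\bm1$, when $\tilde X$ is the sample mean $\bar X_n$. Thus $\hat\theta_n$ is consistent, and \eqref{eq:gsmall} and \eqref{eq:basic} give $\hat\theta_n=\bar X_n+\oP(n^{-1/2})$.

Now let $n=n_j$. With probability tending to one, $\Omega_{n,M_j}$ occurs, $32^j\le|\xi|_\infty\le n/2$, and $|\tilde X-\theta_0|\le j/\sqrt n$. The partitions are nested, so $\Omega_{n,M_{j'}}$ also occurs for all $j'>j$. Put $D=16^{-j}n|\xi|_\infty\ge2^jn$. By Lemma \ref{lem:block}(1), the right side of \eqref{eq:crit} is at least $D/4-9j^2n$ at some point of $\Theta_j$. On the set $|\theta-\theta_0|<j/\sqrt n$, which meets only later blocks, it is at most $D/8$. For large $j$ this forces $\sqrt n|\theta_n^*-\theta_0|\ge j$. \qed

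\section{Auxiliary results}\label{sec:aux}

In Lemmas \ref{lem:upper} and \ref{lem:lower} and Proposition \ref{prop:quantile}, $\cG$ is a class of kernels of order $m$, $\|\cdot\|=\|\cdot\|_\cG$, and $\psi(\bl)=\E\|T_{\bl}\|$. We use three known inequalities.
\begin{enumerate}
\item[(F1)] If $Y_i$ are i.i.d.\ in a finite-dimensional normed space, then
\[
\Prob\Big(\max_{j\le n}\Big\|\sum_{i\le j}Y_i\Big\|>t\Big)\le C\,\Prob\Big(C\Big\|\sum_{i\le n}Y_i\Big\|>t\Big)
\]
with a universal $C$ (Montgomery-Smith \cite{MS93}; see \cite[Section 1.1]{dlPG99}). The same bound then holds for $\|\sum_ia_iY_i\|$ when $|a_i|\le1$. To see this, split $a$ into positive and negative parts, arrange each in decreasing order, and sum by parts.
\item[(F2)] A real polynomial $Z$ of degree $d$ in Rademacher variables satisfies Bonami's inequality $\E Z^4\le9^d(\E Z^2)^2$ \cite[Section 3.2]{dlPG99}. If $\E Z=0$, H\"older's inequality gives $(\E|Z|)^2\ge9^{-d}\E Z^2$, and $\E|Z|=2\E Z_+$ then gives $\Prob(Z\ge0)\ge9^{-d}/4$.
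\item[(F3)] A decoupled Rademacher chaos $Z$ of order $m$ in a normed space satisfies $\E\|Z\|^2\le C_m(\E\|Z\|)^2$ \cite[Section 3.2]{dlPG99}. By the Paley--Zygmund inequality, $\Prob(\|Z\|\ge\E\|Z\|/2)\ge1/C_m$.
\end{enumerate}

The first lemma adapts standard decoupling arguments \cite{dlPMS95,dlPG99}. Inequality \eqref{eq:layer} is a version of \cite[Theorem 2.2]{Han22} for fixed weights; see \cite{HW19} for $m=1$.

\begin{lemma}\label{lem:upper}
\leavevmode
\begin{enumerate}
\item $m!\,T_{(\ell,\ldots,\ell)}$ has the law of a signed sum of $2^m-1$ processes, each distributed as $S_{j\ell}$ for some $1\le j\le m$.
\item If $w\in[-1,1]^n$, then $\Prob(\|S_w\|>t)\le C_m\max_{j\le m}\Prob(C_m\|S_{jn}\|>t)$.
\item If $\cG$ is canonical, then $\psi$ is symmetric, and it is non-decreasing and subadditive in each argument. For $w\in\R^n$,
\begin{equation}\label{eq:layer}
\E\|S_w\|\le C_m\int_{[0,|w|_\infty)^m}\psi\big(N_w(t_1),\ldots,N_w(t_m)\big)\,dt_1\cdots dt_m .
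\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take disjoint index sets $A_1,\ldots,A_m$ of size $\ell$. For $B\subset\{1,\ldots,m\}$, let $S^B$ be the unweighted sum over the distinct tuples in $\bigcup_{k\in B}A_k$. In $\sum_B(-1)^{m-|B|}S^B$, only the tuples meeting every $A_k$ survive.

For (2) and (3), let $T(w^1,\ldots,w^m)$ denote the sum $T_{(n,\ldots,n)}$ with the weights $w^1_{i_1}\cdots w^m_{i_m}$ inserted. Give each index an independent uniform color in $\{1,\ldots,2^m\}$, and let $A_k$ be the set of indices of color $k$. Define
\[
Y(f)=2^{m^2}\sum_{i\in A_1\times\cdots\times A_m}w_{i_1}\cdots w_{i_m}f(X_{i_1},\ldots,X_{i_m}).
\]
The mean of $Y(f)$ over the colors is $S_w(f)$. Given the colors, $2^{-m^2}Y$ has the law of $T(w\bm1_{A_1},\ldots,w\bm1_{A_m})$.

(2) Encode each color by $m$ Rademacher variables. Given the data, $Y(f)$ is then a polynomial of degree at most $m^2$. On the event $\|S_w\|>t$, choose $f$ with $|S_w(f)|>t$, and apply (F2) to $\pm(Y(f)-S_w(f))$. This gives $\Prob(\|S_w\|>t)\le C_m\Prob(\|Y\|>t)$.

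Now fix the colors. Given all samples but one, $T(w^1,\ldots,w^m)$ is a weighted sum of i.i.d.\ vectors. Apply (F1) to each sample in turn, first for finite subclasses of $\cG$. We obtain $\Prob(\|Y\|>t)\le C_m\Prob(C_m\|T_{(n,\ldots,n)}\|>t)$, and part (1) finishes the proof.

(3) Symmetry and subadditivity are clear. Monotonicity follows from Jensen's inequality, because the kernels are canonical. Next, $\E\|S_w\|\le\E\|Y\|$. Write each weight as $\int_0^\infty(\bm1\{w_i>t\}-\bm1\{w_i<-t\})\,dt$, and expand $T(w\bm1_{A_1},\ldots,w\bm1_{A_m})$ by multilinearity. Each of the resulting $2^m$ integrands is distributed as $\pm T_{\bl}$ for some $\bl$ with $\ell_k\le N_w(t_k)$. Monotonicity gives \eqref{eq:layer}.
\end{proof}

Let $\bar X^{(1)},\ldots,\bar X^{(m)}$ be further independent copies of the sample, and let $\epsilon_i^{(k)}$ be independent Rademacher variables. Define
\[
\Delta_if=(\delta_{X^{(1)}_{i_1}}-\delta_{\bar X^{(1)}_{i_1}})\times\cdots\times(\delta_{X^{(m)}_{i_m}}-\delta_{\bar X^{(m)}_{i_m}})f,
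\]
\begin{equation}\label{eq:R}
R_{\bl}=\E_\epsilon\Big\|\sum_{i_1\le\ell_1,\ldots,i_m\le\ell_m}\epsilon^{(1)}_{i_1}\cdots\epsilon^{(m)}_{i_m}\Delta_if\Big\| .
\end{equation}
The expectation is over the signs only, so $R_{\bl}$ is a function of the samples.

\begin{lemma}\label{lem:lower}
\leavevmode
\begin{enumerate}
\item If $\cG$ is canonical, then $\psi(\bl)\le\E R_{\bl}$.
\item $\Prob(R_{\bl}>C_mt)\le C_m\Prob(\|T_{\bl}\|>t)$.
\item Let $w\in\R^n$. Let $A_1,\ldots,A_m$ be disjoint index sets with $|A_k|=\ell_k$ and $|w_i|\ge b_k>0$ on $A_k$. Then
\[
\Prob(b_1\cdots b_mR_{\bl}>C_mt)\le C_m\Prob(\|S_w\|>t).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Exchanging $X_i^{(k)}$ and $\bar X_i^{(k)}$ changes the sign of the terms that contain them. So $D=\sum_i\Delta_i$ has the same law as the randomized sum in \eqref{eq:R}. For canonical kernels, the expectation of $D$ over the barred samples is $T_{\bl}$, which gives (1). By (F3), $\Prob(R_{\bl}>2t)\le C_m\Prob(\|D\|>t)$. Since $D$ is a signed sum of $2^m$ copies of $T_{\bl}$, (2) follows.

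For (3), let $\bar X$ be an independent copy of $X$. For $B\subset\{1,\ldots,m\}$, let $S_w^B$ be $S_w$ with $X_i$ replaced by $\bar X_i$ for $i\in\bigcup_{k\in B}A_k$. In $\sum_B(-1)^{|B|}S_w^B$, every tuple that misses some $A_k$ cancels. What remains is
\[
m!\sum_{i\in A_1\times\cdots\times A_m}w_{i_1}\cdots w_{i_m}(\delta_{X_{i_1}}-\delta_{\bar X_{i_1}})\times\cdots\times(\delta_{X_{i_m}}-\delta_{\bar X_{i_m}})f .
\]
Its norm exceeds $2^mt$ with probability at most $2^m\Prob(\|S_w\|>t)$. Insert random signs as before and apply (F3). By the contraction principle \cite[Theorem 4.4]{LT91}, used once for each $k$, the average of the norm over the signs is at least a copy of $m!\,b_1\cdots b_mR_{\bl}$.
\end{proof}

\begin{proposition}\label{prop:quantile}
Suppose that $\Prob(R_{\bl}>t\vol^{1/2})<2^{-m}$ whenever $\min_k\ell_k\ge n_0$. Then $\E R_{\bl}\le3^mt\vol^{1/2}$ for all such $\bl$.
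\end{proposition}

\begin{proof}
We prove an abstract statement. Let $Z\ge0$ be a measurable function of $m$ arguments, and let $(Y_b^{(k)})_{b\ge1}$, $k\le m$, be independent i.i.d.\ sequences. Suppose that for all $r\in\N^m$,
\begin{equation}\label{eq:abs}
\Prob\Big(\max_{b_1\le r_1,\ldots,b_m\le r_m}Z(Y^{(1)}_{b_1},\ldots,Y^{(m)}_{b_m})>s\sqrt{r_1\cdots r_m}\Big)<2^{-m}.
\end{equation}
We claim that $\E Z(Y^{(1)}_1,\ldots,Y^{(m)}_1)\le3^ms$.

The proof is by induction on $m$. For $m=0$, $Z$ is a constant and $Z\le s$. For $m\ge1$, let $y$ stand for the last $m-1$ arguments, and put
\[
Q_r(y)=\inf\big\{u\ge0:\Prob(Z(Y_1^{(1)},y)>u)\le1/r\big\}.
\]
If $Q_r(y)>u$, then $\max_{b\le r}Z(Y_b^{(1)},y)>u$ with probability at least $1-(1-1/r)^r\ge1/2$. Condition on the last $m-1$ sequences, and apply this at a point $y$ of the grid that maximizes $Q_{r_1}$. It follows that $Q_{r_1}$ satisfies \eqref{eq:abs} with $m-1$ arguments and with $s\sqrt{r_1}$ in place of $s$. By induction, $\E Q_r\le3^{m-1}s\sqrt r$. Integrating the quantile function over dyadic intervals gives
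\[
\E Z\le\sum_{j\ge1}2^{-j}\,\E Q_{2^j}\le3^{m-1}s\sum_{j\ge1}2^{-j/2}\le3^ms .
\]

To deduce the proposition, fix $\bl$ and split the $k$-th sample of pairs into consecutive blocks $Y_b^{(k)}$ of length $\ell_k$. Let $Z$ be $R_{\bl}$, regarded as a function of $m$ blocks. By Jensen's inequality in the signs, the maximum in \eqref{eq:abs} is at most $R_{(r_1\ell_1,\ldots,r_m\ell_m)}$. Hence \eqref{eq:abs} holds with $s=t\vol^{1/2}$.
\end{proof}

The last two lemmas are routine and are included for completeness.

\begin{lemma}\label{lem:approx}
Let $Z_n$ and $K$ be processes indexed by $\cF$, linear in $f$, and let $Z_n$ have bounded paths.
\begin{enumerate}
\item Suppose that the finite-dimensional laws of $Z_n$ converge to those of $K$. Then $Z_n\rightsquigarrow K$ if and only if $Z_n$ is approximable, and the same holds for nets. If $K$ is tight, then for each $\epsilon>0$ some $\Pi$ satisfies $\Prob(\|K\|_{\cF_\Pi}\ge\epsilon)\le\epsilon$.
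\item Suppose that the finite-dimensional laws of $Z_n$, given the data, converge in probability to those of $K$. Then $Z_n\rightsquigarrow_WK$ if and only if $Z_n$ is approximable.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is \cite[Theorems 1.5.4 and 1.5.6]{vdVW96}. Its last assertion holds because, for a compact subset of $\ell^\infty(\cF)$, one finite partition of $\cF$ makes all oscillations small.

For (2), let $Z_n$ be approximable. Then $K$ has a tight version by (1). Uniformly in $h$, the difference $|\E_Wh(Z_n)-\E h(K)|$ is at most
\[
\E_W(2\wedge\|Z_n\|_{\cF_\Pi})+|\E_Wh(Z_n\circ\Pi)-\E h(K\circ\Pi)|+\E(2\wedge\|K\|_{\cF_\Pi}).
\]
The middle term involves finitely many coordinates and tends to zero in probability. The other two are small for a suitable $\Pi$. Conversely, test $Z_n\rightsquigarrow_WK$ against $h(z)=\frac12(1\wedge\sup_f|z(f)-z(\Pi f)|)$, take expectations, and use the tightness of $K$.
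\end{proof}

\begin{lemma}\label{lem:fidi}
Let $W$ be a scheme and let $f_1,\ldots,f_d\in L_2(P^m)$ be canonical. Given the data, the law of $(\U_n^W(f_s))_{s\le d}$ converges weakly in probability to that of $(K_P(f_s))_{s\le d}$.
\end{lemma}

\begin{proof}
Following Hoeffding \cite{Hoe52}, take an independent copy $W'$ of $W$. It suffices to show that the two resulting vectors converge jointly to independent copies of the limit. Then, for each bounded continuous $h$, the first two moments of the conditional expectation of $h$ converge to those of the required constant.

Let $\sigma$ be a uniform permutation. Given $W$ and $W'$, the variable $n^{-1}\sum_iW_iW'_{\sigma(i)}$ has mean $n^{-2}\sum_iW_i\sum_iW_i'$ and variance at most $|W|_2^2|W'|_2^2/(n^2(n-1))$. By exchangeability and (W2), $n^{-1}\sum_iW_iW_i'\to0$ in probability. Conditioning on the weights, we may therefore replace them by deterministic sequences $w,w'$ that satisfy (W2) and $n^{-1}\sum_iw_iw_i'\to0$.

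Consider finitely many bounded centered functions $\varphi$. By Lindeberg's theorem, the sums $n^{-1/2}\sum_iw_i\varphi(X_i)$ and $n^{-1/2}\sum_iw_i'\varphi(X_i)$ converge jointly to $G_P\varphi$ and an independent copy. Further, $n^{-r/2}\sum_iw_i^r\varphi(X_i)^r$ tends in probability to $P\varphi^2$ for $r=2$, and to $0$ for $r\ge3$. The same holds for $w'$. Newton's identities express $\U_n^w(\varphi^{\otimes m})$ as a fixed polynomial in these power sums, and the resulting limit is $K_P(\varphi^{\otimes m})$.

The kernels $\varphi^{\otimes m}$ span a dense subspace of the canonical kernels in $L_2(P^m)$. The bound $\E\,\U_n^w(f)^2\le m!\,(|w|_2^2/n)^mP^mf^2$ extends the joint convergence to all of them.
\end{proof}

\end{document}
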